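\documentclass[11pt,a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[top=72pt,bottom=96pt,left=72pt,right=72pt]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\mathscr{R}}
\newcommand{\scal}{\mathbf{s}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\SU}{\mathbf{SU}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Spin}{\mathbf{Spin}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
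\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\Kil}{\mathrm{K}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\diag}{\mathrm{diag}}
\renewcommand{\Re}{\mathrm{Re}}
\renewcommand{\Im}{\mathrm{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title{Linear Jacobi Relations via\\ Sectional Curvature along Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Jentsch and Weingart determined minimal linear Jacobi relations for three classes of naturally reductive spaces: the Hopf fibrations over complex space forms together with the Heisenberg groups, certain positively curved normal homogeneous spaces of dimension seven, and the homogeneous strict nearly K\"ahler manifolds of dimension six. We give a short proof of their theorem, minimality included, by following the sectional curvature of a parallel plane along a geodesic. The three cases come down to a harmonic oscillator, a norm identity for quaternions and a comparison with the round $6$--sphere.

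\begin{center}
\parbox{300pt}{\textit{MSC 2010:}\ 53C25; 53C30.}\\[5pt]
\parbox{300pt}{\textit{Keywords:}\ Jacobi operator, naturally reductive spaces, Berger spheres, vector cross products, nearly K\"ahler manifolds}
\end{center}
\end{abstract}

\section{Introduction}

A Riemannian manifold is locally symmetric exactly when its Jacobi operator is parallel along every geodesic. On a naturally reductive space this operator may move, but only by conjugation with a one--parameter group of rotations, cf.~\cite{BTV}. Its entries in a parallel frame are therefore trigonometric polynomials, whose frequencies usually depend on the geodesic. If finitely many frequencies suffice for all unit speed geodesics at once, the Jacobi operator obeys a single differential equation with constant coefficients. Such an equation is called a linear Jacobi relation.

\bigskip\noindent
The first non--symmetric examples were found by explicit calculation on individual spaces, see \cite{Ar,Gon,MNT,NT}. Jentsch and Weingart \cite{JW} then proved Theorem~\ref{th:main} below, which contains these examples and several infinite families. Their proof passes through naturally reductive structures on fiber bundles, the theory of nearly parallel $\G_2$--spaces and a spectral criterion for the existence of a relation. Jentsch has since developed the spectral method for larger classes of spaces \cite{J1,J2,J3}.

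\bigskip\noindent
In this article we prove the whole theorem without these tools. Apart from textbook results we quote only the two classification theorems which say what the spaces in dimensions six and seven are. No result of \cite{JW} is used.

\section{Jacobi Relations and Curvature Functions}

Let $(M,g)$ be a Riemannian manifold with Levi--Civita connection $\nabla$, curvature tensor $R$ and scalar curvature $\scal$. We write $R(X,Y,Z,V)=\la R_{X,Y}Z,V\ra$, with the sign for which
\[
 R^\circ_{X,Y}Z\;:=\;\la Y,Z\ra X-\la X,Z\ra Y
\]
is the curvature tensor of the unit sphere. Put $\K_k(X)Y:=(\nabla^k_{X,\ldots,X}R)_{Y,X}X$.

\begin{definition}[\cite{JW}]
The real polynomial $P(\lambda)=\lambda^{d+1}+a_2\lambda^{d-1}+a_4\lambda^{d-3}+\cdots$ defines a linear Jacobi relation of order $d$ if all tangent vectors $X$ satisfy
\begin{equation}\label{eq:LJR}
 \K_{d+1}(X)+a_2\|X\|^2\,\K_{d-1}(X)+a_4\|X\|^4\,\K_{d-3}(X)+\cdots\;=\;0 .
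\end{equation}
The relation is minimal if there is none of smaller order.
\end{definition}

\begin{theorem}[Main Theorem of \cite{JW}]\label{th:main}\hfill
\begin{enumerate}
\item Let $M^{2n+1}$ be the total space of the Hopf fibration over a complex space form of holomorphic sectional curvature $\kappa\neq0$, with the Berger metric whose fibers have length $2\pi r$, and put $c:=\frac12r\kappa$. Alternatively, let $c>0$ and let $M^{2n+1}$ be the Heisenberg group with $\frac1{c^2}$ times its metric of type H. Then
\begin{equation}\label{eq:BS}
 \K_3\;=\;-\,c^2\,\|\cdot\|^2\,\K_1 .
\end{equation}
\item Let $M^7$ be a simply connected standard normal homogeneous space of positive sectional curvature other than $\SU(4)/\SU(3)$ and $\Sp(2)/\Sp(1)$. Then
\begin{equation}\label{eq:NP}
 \K_3\;=\;-\,\frac{2\,\scal}{189}\,\|\cdot\|^2\,\K_1 .
\end{equation}
\item Let $M^6$ be a homogeneous strict nearly K\"ahler manifold. Then
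\begin{equation}\label{eq:NK}
 \K_5\;=\;-\,\frac{\scal}{24}\,\|\cdot\|^2\,\K_3\;-\;\frac{\scal^2}{3600}\,\|\cdot\|^4\,\K_1 .
\end{equation}
\end{enumerate}
In each case the relation is minimal, provided $M$ does not have constant sectional curvature.
\end{theorem}

\noindent
Remark~\ref{re:exceptions} shows in addition that \eqref{eq:NP} is false on the two excluded spaces.

\subsection{The spaces in dimensions six and seven}\label{se:spaces}

A space $G/H$ is standard normal if $G$ is compact semisimple and the metric is induced by a negative multiple of the Killing form $\Kil_\fg$. By the classification of Berger and Wilking \cite{Ber,Wil}, in the form of \cite[Tables A and B]{WZ}, the spaces in part 2 are the round spheres $\SO(8)/\SO(7)$ and $\Spin(7)/\G_2$ together with
\begin{equation}\label{eq:list}
 \Sph^7_{\mathrm{sq}}=\frac{\Sp(2)\times\Sp(1)}{\Sp(1)\times\Sp(1)},\qquad
 V_3=\frac{\SU(3)\times\SO(3)}{\U(2)},\qquad
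 V_1=\frac{\SO(5)}{\SO(3)} .
\end{equation}
The embeddings of the isotropy algebras are given in Section~\ref{se:seven}.

\bigskip\noindent
An almost Hermitian manifold $(M,g,J)$ is strict nearly K\"ahler if $(\nabla_XJ)X=0$ and $\nabla_XJ\neq0$ for all $X\neq0$. Its canonical Hermitian connection is
\begin{equation}\label{eq:herm}
 \bar\nabla\;=\;\nabla+\tfrac12\,\tau,\qquad \tau_X\;:=\;(\nabla_XJ)\circ J ,
\end{equation}
and satisfies $\bar\nabla J=0$. We use homogeneity only in the form $\bar\nabla\tau=0$ and $\bar\nabla R=0$. These equations are built into the definition of homogeneity adopted in \cite{JW}. For the usual definition, a transitive group of isometries preserving $J$, they follow from Butruille's theorem that $M^6$ is then locally $3$--symmetric with its canonical almost complex structure \cite[Theorems 1, 2 and Section 1]{But}.

\subsection{Curvature functions and their frequencies}

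Let $\gamma$ be a unit speed geodesic and $Y$ a parallel unit vector field along $\gamma$, perpendicular to $\dot\gamma$. We call
\[
 f(t)\;:=\;R(\,Y(t),\dot\gamma(t),\dot\gamma(t),Y(t)\,)
\]
the \emph{curvature function} with initial values $\dot\gamma(0)$ and $Y(0)$. In all our spaces these functions will be finite linear combinations of exponentials $e^{i\omega t}$ with $\omega\in\R$. We say that the frequency $\omega$ \emph{occurs} if $e^{i\omega t}$ has a non--zero coefficient in at least one curvature function. Then $-\omega$ occurs as well.

\begin{lemma}\label{le:freq}
In this situation $P$ defines a linear Jacobi relation if and only if $P(i\omega)=0$ for every frequency $\omega$ which occurs. In particular, if exactly the distinct frequencies $0,\pm\omega_1,\ldots,\pm\omega_m$ occur, then $\lambda\prod_j(\lambda^2+\omega_j^2)$ defines the minimal relation.
\end{lemma}

\begin{proof}
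The left hand side of \eqref{eq:LJR} is homogeneous in $X$, and it is a symmetric endomorphism which annihilates $X$. So it suffices to test its quadratic form on unit vectors $Y\perp X$, for unit $X$. Since $f^{(k)}=\la\K_k(\dot\gamma)Y,Y\ra$, the relation is equivalent to $P(\frac d{dt})f=0$ for all curvature functions. The claim follows from the linear independence of the exponentials.
\end{proof}

\noindent
Replacing $g$ by $g/\rho^2$ multiplies the frequencies by $\rho$ and $\scal$ by $\rho^2$. Parts 2 and 3 may therefore be proved in any normalization. For these parts we need the usual description of parallel transport on a naturally reductive space.

\begin{lemma}\label{le:transport}
Let $\bar\nabla=\nabla+\frac12\tau$, where $\tau(X,Y,Z)=\la\tau_XY,Z\ra$ is a $3$--form, and suppose that $\bar\nabla\tau=0$ and $\bar\nabla R=0$. The curvature function with initial values $X,Y\in T_pM$ is
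\[
 f(t)\;=\;R_p(Y_t,X,X,Y_t),\qquad Y_t\;:=\;\exp(\tfrac t2\,\tau_X)\,Y .
\]
\end{lemma}

\begin{proof}
As $\tau_XX=0$, the field $\dot\gamma$ is $\bar\nabla$--parallel. In a $\bar\nabla$--parallel frame along $\gamma$ the components of $\dot\gamma$, $\tau$ and $R$ are thus constant, and the equation $\nabla_{\dot\gamma}Y=0$ becomes $Y'=\frac12\tau_XY$.
\end{proof}

\section{Hopf Fibrations and Heisenberg Groups}\label{se:hopf}

Let $\pi:M\to N$ be a Riemannian submersion onto a K\"ahler manifold $(N,J)$ of constant holomorphic sectional curvature $\kappa\in\R$, whose vertical distribution is spanned by a unit Killing field $\xi$. Put $\eta:=\la\xi,\cdot\ra$, and let $\varphi$ be the horizontal lift of $J$, extended by $\varphi\xi=0$. We assume that for some constant $c\neq0$
\begin{equation}\label{eq:deta}
 d\eta(X,Y)\;=\;c\,\la\varphi X,Y\ra .
\end{equation}

\begin{example}\label{ex:hopf}
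All spaces in part 1 of Theorem~\ref{th:main} are of this kind, with the constant $c$ given there.

For $\kappa\neq0$ let $\varepsilon$ be the sign of $\kappa$, and let $(\cdot\,,\cdot)$ be the real bilinear form on $\C^{n+1}$ with $(z,z)=\varepsilon|z_0|^2+|z_1|^2+\cdots+|z_n|^2$. The Hopf fibration is the quotient map of $M=\{(z,z)=\varepsilon\}$ by the scalar action of $\U(1)$, with connection form $\theta=\varepsilon\,(iz,dz)$. The Berger metric is given by $\eta=r\theta$ and by $g=\frac4{|\kappa|}(\cdot\,,\cdot)$ on $\ker\theta$. From $d\theta(X,Y)=2\varepsilon\,(iX,Y)$ we get \eqref{eq:deta} with $c=2\varepsilon r\,\frac{|\kappa|}4=\frac12r\kappa$.

The Heisenberg algebra is $\C^n\oplus\R Z$ with $Z$ central and $[X,Y]=g_0(iX,Y)Z$ for $X,Y\in\C^n$. Here $g_0$ is the metric of type H, for which $Z$ is a unit vector perpendicular to $\C^n$. For $g=g_0/c^2$ take $N=\C^n$, $\kappa=0$ and $\xi=-cZ$. Then $d\eta(X,Y)=-\eta([X,Y])=c\,g(iX,Y)$.
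\end{example}

\noindent
Up to scale, the following equations are those of a Sasakian space form, cf.~\cite{Bl}. We include their derivation.

\begin{lemma}
We have
\begin{equation}\label{eq:sasaki}
 \nabla_X\xi\;=\;\tfrac c2\,\varphi X,\qquad
 (\nabla_X\varphi)Y\;=\;\tfrac c2\,\big(\eta(Y)X-\la X,Y\ra\xi\big).
\end{equation}
With $\delta:=\frac14(\kappa-c^2)$, the sectional curvature of an orthonormal pair $X,Y$ is
\begin{equation}\label{eq:sec}
 R(Y,X,X,Y)\;=\;\tfrac\kappa4+\delta\,\big(3\la\varphi X,Y\ra^2-\eta(X)^2-\eta(Y)^2\big).
\end{equation}
\end{lemma}

\begin{proof}
The first equation is \eqref{eq:deta}, because $\xi$ is Killing. The flow of $\xi$ preserves $\varphi$, and $\nabla\xi$ commutes with $\varphi$, so $\nabla_\xi\varphi=0$. The tensor $\la(\nabla_X\varphi)Y,Z\ra$ vanishes on horizontal vectors since $N$ is K\"ahler. Finally $(\nabla_X\varphi)\xi=-\varphi\nabla_X\xi=\frac c2(X-\eta(X)\xi)$. As $\nabla_X\varphi$ is skew, these three facts give the second equation.

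By \eqref{eq:sasaki} we have $R_{X,Y}\xi=\frac{c^2}4R^\circ_{X,Y}\xi$. Hence the curvature tensor $R-\frac{c^2}4R^\circ$ depends only on the horizontal parts of its arguments. For horizontal $X,Y$, O'Neill's formula \cite[(9.29c)]{Bes2} reads
\[
 R(Y,X,X,Y)\;=\;\tfrac\kappa4\big(\|X\wedge Y\|^2+3\la\varphi X,Y\ra^2\big)-\tfrac34\,c^2\la\varphi X,Y\ra^2 ,
\]
so that $(R-\frac{c^2}4R^\circ)(Y,X,X,Y)=\delta\,(\|X\wedge Y\|^2+3\la\varphi X,Y\ra^2)$. For an arbitrary orthonormal pair, the wedge product of the horizontal parts has squared norm $1-\eta(X)^2-\eta(Y)^2$. This gives \eqref{eq:sec}.
\end{proof}

\begin{proposition}\label{p:hopf}
If $\delta=0$, then $M$ has constant curvature. Otherwise exactly the frequencies $0,\pm c$ occur.
\end{proposition}

\begin{proof}
The first claim is clear from \eqref{eq:sec}. Given a curvature function $f$, put $v:=\la\varphi\dot\gamma,Y\ra$ and $u:=\eta(Y)$. By \eqref{eq:sasaki}, $\eta(\dot\gamma)$ is constant and
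\[
 u'\;=\;\tfrac c2\,v,\qquad v'\;=\;-\tfrac c2\,u .
\]
Thus $z:=v+iu$ satisfies $z(t)=z(0)\,e^{ict/2}$. Since $3v^2-u^2=|z|^2+2\,\Re\,z^2$, formula \eqref{eq:sec} becomes
\[
 f(t)\;=\;\mathrm{const}\;+\;2\,\delta\;\Re\big(z(0)^2\,e^{ict}\big).
\]
For $Y(0)=\xi$ we have $z(0)=i$, so $\pm c$ occur when $\delta\neq0$. Along a fiber $f\equiv\frac{c^2}4$, so $0$ occurs too.
\end{proof}

\section{Nearly K\"ahler Manifolds of Dimension Six}\label{se:six}

Let $(M^6,g,J)$ be homogeneous strict nearly K\"ahler, with $\tau$ as in \eqref{eq:herm}. Because $\nabla_XJ$ is skew, anticommutes with $J$ and annihilates $X$, the tensor $\tau$ is a $3$--form with $\tau(X,JY,Z)=\tau(X,Y,JZ)$. It is therefore the real part of a complex trilinear alternating form on $T_pM\cong\C^3$. Its length is constant and non--zero, so after rescaling $g$ we have at every point
\begin{equation}\label{eq:normal}
 \tau\;=\;\Re\,(dz_1\wedge dz_2\wedge dz_3)
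\end{equation}
in a suitable unitary basis. The stabilizer of $J$ and $\tau$ in $\fso(6)$ is $\fsu(3)$. Every unit vector $X$ extends to a unitary basis $X,Y,Z$ of determinant one, and for any such basis
\begin{equation}\label{eq:basis}
 \tau_XX=\tau_XJX=0,\qquad \tau_XY=Z,\qquad \tau_XZ=-Y,\qquad \tau_X\circ J=-J\circ\tau_X .
\end{equation}
In particular $\tau_X$ is an orthogonal complex structure on $\{X,JX\}^\perp$.

The unit sphere $\Sph^6\subset\Im\,\mathbb O$ with $J_pX=p\times X$ is a $\G_2$--homogeneous example in this normalization. Indeed, $(\nabla_XJ)Y=X\times Y$ is a unit vector for unit vectors $X$ and $Y\in\{X,JX\}^\perp$. Comparing with this example gives the following known decomposition, cf.~\cite{Gr} and \cite[Section 2]{NS}.

\begin{lemma}\label{le:W}
The tensor $W:=R-R^\circ$ is an algebraic K\"ahler curvature tensor with vanishing Ricci contraction. In particular, $M$ has Ricci tensor $5g$ and $\scal=30$.
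\end{lemma}

\begin{proof}
Let $S$ be $J$ or $\tau$, and let $\star$ denote the action of skew endomorphisms on tensors. Since $\bar\nabla S=0$, we have $\nabla_XS=-\frac12\tau_X\star S$. So $\nabla S$ is again $\bar\nabla$--parallel, and the same rule computes $\nabla^2S$. Consequently
\[
 R_{X,Y}\star S\;=\;\nabla^2_{X,Y}S-\nabla^2_{Y,X}S
\]
is a universal algebraic expression in $g$, $J$ and $\tau$. By \eqref{eq:normal} these data are pointwise isomorphic to those of $\Sph^6$, where $R=R^\circ$. Hence $W_{X,Y}\star S=0$, that is, $W_{X,Y}\in\fsu(3)$. Thus $W$ is a K\"ahler curvature tensor, and its Ricci form, a multiple of $\mathrm{trace}(J\circ W_{X,Y})$ \cite[Chpt.~IX.4]{KN}, is zero.
\end{proof}

\begin{proposition}\label{p:six}
Only the frequencies $0,\pm\frac12,\pm1$ can occur. All of them do, unless $M$ has constant curvature.
\end{proposition}

\begin{proof}
Put $h(X):=W(JX,X,X,JX)$. For orthonormal $X,Y$ write $Y=a\,JX+U$ with $U\perp X,JX$. By \eqref{eq:basis} and Lemma~\ref{le:transport},
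\[
 f(t)\;=\;1+a^2\,h(X)+2a\,W(U_t,X,X,JX)+W(U_t,X,X,U_t),
\]
where $U_t=\cos\frac t2\;U+\sin\frac t2\;\tau_XU$. The third term contains only the frequencies $\pm\frac12$, and the last only $0,\pm1$. The frequency $0$ occurs, because the curvature functions of a parallel orthonormal frame of $\dot\gamma^\perp$ add up to the Ricci curvature $5$. We show that $h$ is constant on each unit sphere as soon as $\frac12$ or $1$ is missing.

\smallskip
Suppose that $\frac12$ does not occur. Then $W(U,X,X,JX)=0$ for all $U\perp X,JX$. By the K\"ahler symmetries the derivative of $h$ is $dh_X(U)=4\,W(JU,X,X,JX)$. It vanishes for $U\perp X,JX$ and trivially for $U=JX$, so $h$ is constant on the unit sphere.

\smallskip
Suppose that $1$ does not occur. Taking $a=0$ and $t=0,\pi$, we see that $W(U,X,X,U)$ does not change when $U\perp X,JX$ is replaced by $\tau_XU$. Consider the function
\[
 \beta(X,Y)\;:=\;W(Y,X,X,Y)+W(JY,X,X,JY),
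\]
which is symmetric in $X,Y$ and satisfies $\beta(X,X)=h(X)$. Given unit vectors $Y,Z$ with $Z\perp Y,JY$, choose $X$ such that $X,Y,Z$ is a unitary basis of determinant one. Then $\beta(X,Y)=\beta(X,Z)$ by \eqref{eq:basis}. As the Ricci contraction of $W$ vanishes,
\[
 h(Y)\;=\;-\beta(Y,X)-\beta(Y,Z)\;=\;-\beta(Z,X)-\beta(Z,Y)\;=\;h(Z).
\]
Any two unit vectors in $\C^3$ are complex orthogonal to a common third one, so again $h$ is constant.

\smallskip
A K\"ahler curvature tensor of constant holomorphic sectional curvature is a multiple of that of complex projective space \cite[Chpt.~IX.7]{KN}. Since $W$ has no Ricci curvature, in both cases $W=0$ and $R=R^\circ$.
\end{proof}

\section{Normal Homogeneous Spaces of Dimension Seven}\label{se:seven}

Let $M^7=G/H$ be standard normal. We give $\fg$ the scalar product $B:=-\frac1{30}\Kil_\fg$ and put $\fm:=\fh^\perp$. The canonical connection satisfies the assumptions of Lemma~\ref{le:transport}, and for $X,Y\in\fm$
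\begin{equation}\label{eq:normalhom}
 \tau_XY\;=\;-[X,Y]_\fm,\qquad
 R(Y,X,X,Y)\;=\;\|[X,Y]_\fh\|^2+\tfrac14\|[X,Y]_\fm\|^2 ,
\end{equation}
see \cite[Chpt.~X.2 and X.3]{KN}. For an orthonormal basis $E_1,\ldots,E_7$ of $\fm$ put
\[
 N_\fh\;:=\;\sum_{j,k}\|[E_j,E_k]_\fh\|^2,\qquad N_\fm\;:=\;\sum_{j,k}\|[E_j,E_k]_\fm\|^2 .
\]
By the invariance of $B$, we also have $N_\fh=\sum_{A,j}\|[A,E_j]\|^2$, where $A$ runs through an orthonormal basis of $\fh$. Summing the squared norms $-\Kil_\fg(E_j,E_j)=30$ of the operators $\ad\,E_j$ therefore gives
\begin{equation}\label{eq:trace}
 2N_\fh+N_\fm\;=\;210,\qquad \scal\;=\;N_\fh+\tfrac14N_\fm\;=\;105-\tfrac14N_\fm .
\end{equation}

\begin{lemma}\label{le:cross}
On the three spaces \eqref{eq:list} all $X,Y\in\fm$ satisfy
\begin{equation}\label{eq:cross}
 \|[X,Y]_\fm\|^2\;=\;\|X\|^2\|Y\|^2-\la X,Y\ra^2 .
\end{equation}
In particular $N_\fm=42$ and $\scal=\frac{189}2$.
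\end{lemma}

\begin{proof}
We treat $\Sph^7_{\mathrm{sq}}$ and $V_3$ together. Let $\fg_0=\fsp(2)$ or $\fsu(3)$, with the Cartan decomposition of the symmetric space $\HH\mathrm P^1$ or $\C\mathrm P^2$:
\[
 \fg_0\;=\;(\fl\oplus\fsp(1))\oplus\fp,\qquad \fl=\fsp(1)\ \text{ or }\ \mathfrak u(1).
\]
In both cases $\fsp(1)=\Im\,\HH$ commutes with $\fl$ and acts on $\fp\cong\HH$ by left multiplication. We have $\fg=\fg_0\oplus\fsp(1)$ and $\fh=\{(l+a,\,a)\mid l\in\fl,\ a\in\Im\,\HH\}$.

For $a\in\Im\,\HH$, the square of $\ad\,a$ has trace $-8|a|^2$ on $\fsp(1)$ and $-4|a|^2$ on $\fp$. Hence $B$ takes the value $\frac1{30}(12|a|^2+8|a'|^2)$ on $(a,a')\in\fsp(1)\oplus\fsp(1)$, and $\fm$ consists of the elements
\[
 a\oplus x\;:=\;(\,a+x,\;-\tfrac32a\,),\qquad a\in\Im\,\HH,\quad x\in\fp .
\]
The invariant metric of $\fp$ is a multiple of that of $\HH$, so we may choose the identification $\fp\cong\HH$ to be isometric. Since $12+8\cdot\frac94=30$, we then have $\|a\oplus x\|^2=|a|^2+|x|^2$.

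There are three kinds of brackets. First, $[a\oplus0,\,0\oplus y]=0\oplus ay$. Secondly, with $e:=[a,b]$,
\[
 [a\oplus0,\,b\oplus0]\;=\;(e,\tfrac94e)\;=\;\tfrac32\,(e,e)-\tfrac12\,(e,-\tfrac32e)
\]
has $\fm$--component $(-\frac12e)\oplus0=\Im(ba)\oplus0$. Thirdly, $[x,y]$ is perpendicular to $\fp$ for $x,y\in\fp$, and $B([x,y],a\oplus0)=\la ax,y\ra=-\la a,x\bar y\ra$ by invariance. Altogether, for $X=a\oplus x$ and $Y=b\oplus y$,
\[
 [X,Y]_\fm\;=\;\Im(ba-x\bar y)\,\oplus\,(ay-bx).
\]
This is a Cayley--Dickson formula for the octonionic cross product. As $\Re(ba-x\bar y)=-\la X,Y\ra$, we obtain
\[
 \|[X,Y]_\fm\|^2+\la X,Y\ra^2\;=\;|ba-x\bar y|^2+|ay-bx|^2\;=\;(|a|^2+|x|^2)(|b|^2+|y|^2),
\]
where the mixed terms cancel because $\la ba,x\bar y\ra=\la bay,x\ra=-\la ay,bx\ra$.

\smallskip
For $V_1$ we argue as in \cite[Lemma 2.1]{GKS}. Here $\SO(3)$ acts irreducibly on $\R^5$, so the complement $\fm$ of $\fso(3)$ in $\fso(5)=\Lambda^2\R^5$ is the irreducible module of dimension seven. The same module is afforded by the principal subgroup $\SO(3)\subset\G_2$ acting on $\Im\,\mathbb O$, and thus carries an invariant cross product. By the Clebsch--Gordan formula, an equivariant bilinear map $\fm\times\fm\to\fm$ is unique up to a factor. Hence \eqref{eq:cross} holds up to a constant, and we only have to check that $N_\fm=42$.

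For each of the three standard generators $A$ of $\fso(3)$, the trace of $-(\ad\,A)^2$ is $2$ on $\fh$ and $2(1+4+9)=28$ on $\fm$. These generators are therefore $B$--orthonormal and $N_\fh=3\cdot28$. Now \eqref{eq:trace} gives $N_\fm=42$, and in all three cases $\scal=105-\frac{42}4=\frac{189}2$.
\end{proof}

\begin{proposition}\label{p:seven}
On the spaces \eqref{eq:list} only the frequencies $0,\pm1$ can occur. All of them do, unless $M$ has constant curvature.
\end{proposition}

\begin{proof}
For a unit vector $X$, the skew map $\tau_X$ is an isometry of $X^\perp$ by \eqref{eq:cross}, and so its square is $-1$ there. In Lemma~\ref{le:transport} we thus have $Y_t=\cos\frac t2\;Y+\sin\frac t2\;\tau_XY$, and $f$ is a linear combination of $1$, $\cos t$ and $\sin t$. Its constant term is non--zero because $f>0$.

If the frequency $1$ does not occur, then $\K_1=0$, and this implies $\nabla R=0$ \cite[Proposition 2.35]{Bes1}. A simply connected symmetric space of positive curvature has rank one, and in odd dimensions it is a round sphere \cite[Chpt.~3]{Bes1}.
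\end{proof}

\begin{remark}\label{re:exceptions}
Relation \eqref{eq:NP} fails on $\SU(4)/\SU(3)$ and on $\Sp(2)/\Sp(1)$. Let $H$ be the stabilizer of the first basis vector, and consider the elements
\[
 X=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
 Y=\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad
 Z=\diag(i,-\tfrac i3,-\tfrac i3,-\tfrac i3)\ \text{ or }\ \diag(i,0)
\]
of $\fm$, with $X$ and $Y$ placed in the upper left corner. We have $[X,Y]_\fm=-2Z$, $[X,Y]_\fh\neq0$ and $[X,Z]=qY$. The constants are $q=\frac43$, $\|X\|^2=\frac{16}{30}$ in the first case and $q=1$, $\|X\|^2=\frac{24}{30}$ in the second. Thus $\tau_{X/\|X\|}$ rotates the plane spanned by $Y$ and $Z$ with angular velocity $\omega$, where $\omega^2=2q/\|X\|^2$ equals $5$ or $\frac52$.

By Lemma~\ref{le:transport} and \eqref{eq:normalhom}, the curvature function with initial values $X/\|X\|$ and $Z/\|Z\|$ is $\frac{\omega^2}4+C\sin^2\frac{\omega t}2$ with $C>0$. Relation \eqref{eq:NP} would force $\omega^2=\frac{2\,\scal}{189}$, but this number is at most $\frac{10}9$ by \eqref{eq:trace}.
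\end{remark}

\section{Proof of Theorem~\ref{th:main}}

If the sectional curvature is constant, then $\K_k=0$ for all $k\geq1$, and \eqref{eq:BS}--\eqref{eq:NK} hold trivially. This includes the two round spheres in part 2. In the remaining cases we know exactly which frequencies occur, and Lemma~\ref{le:freq} yields the polynomial $P$ of the minimal relation.
\begin{enumerate}
\item By Example~\ref{ex:hopf} and Proposition~\ref{p:hopf}, $P(\lambda)=\lambda(\lambda^2+c^2)$. This is \eqref{eq:BS}.
\item By Lemma~\ref{le:cross} and Proposition~\ref{p:seven}, $P(\lambda)=\lambda(\lambda^2+1)$ when $\scal=\frac{189}2$. Rescaling gives $P(\lambda)=\lambda(\lambda^2+\frac{2\,\scal}{189})$, which is \eqref{eq:NP}.
\item By Lemma~\ref{le:W} and Proposition~\ref{p:six}, $P(\lambda)=\lambda(\lambda^2+\frac14)(\lambda^2+1)$ when $\scal=30$. Rescaling gives
\[
 P(\lambda)\;=\;\lambda\,\Big(\lambda^2+\frac\scal{120}\Big)\Big(\lambda^2+\frac\scal{30}\Big)\;=\;\lambda^5+\frac\scal{24}\,\lambda^3+\frac{\scal^2}{3600}\,\lambda ,
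\]
which is \eqref{eq:NK}.\qed
\end{enumerate}

\subsection{Comparison with earlier work}

Lemma~\ref{le:transport} is standard, cf.~\cite{BTV,Gon}. The idea of reading off the minimal relation from the frequencies present in the curvature is taken from \cite{JW} and is central to \cite{J3}. The observation that in dimensions six and seven the relations come from the constant spectrum of $\tau_X$ is also due to Jentsch and Weingart.

\bigskip\noindent
For part 1, the proof in \cite{JW} constructs a naturally reductive connection, computes its torsion and curvature, and decomposes the Jacobi operator with respect to eigenvalues which vary with the direction. The Heisenberg groups and the Hopf metrics reappear among the families analyzed in \cite{J2,J3}. Proposition~\ref{p:hopf} needs neither a homogeneous structure nor a distinction between directions. The rotation of $\xi$ and $\varphi\dot\gamma$ on which it rests is familiar from the study of Jacobi fields in Sasakian geometry.

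\bigskip\noindent
For part 2, the cross product property is deduced in \cite{JW} from the theory of proper nearly parallel $\G_2$--structures and the uniqueness of their canonical connection, and it is confirmed for $V_3$ by a matrix calculation. It is also contained in \cite[Section 8]{AlS}, where the three spaces are treated separately. The argument for $V_1$ in Lemma~\ref{le:cross} is that of \cite{GKS}. For the other two spaces a single quaternionic identity suffices, and \eqref{eq:trace} provides the scalar curvature without Killing spinors.

\bigskip\noindent
For minimality in part 3, \cite{JW} relies on curvature identities of Gray and on Tanno's results about nearly K\"ahler manifolds of constant holomorphic sectional curvature. Here the comparison with $\Sph^6$ in Lemma~\ref{le:W} replaces both, and it also gives $\scal=30$. The device of choosing a common normal to two vectors, used in Proposition~\ref{p:six}, appears in the corresponding step of \cite{JW}.

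\begin{thebibliography}{MNT}
\bibitem[AlS]{AlS} B.~Alexandrov, U.~Semmelmann: \textit{Deformations of nearly parallel $\G_2$--structures}, Asian J. Math. 16 (2012), 713--744.
\bibitem[Ar]{Ar} T.~Arias-Marco: \textit{Constant Jacobi osculating rank of $\U(3)/(\U(1)\times\U(1)\times\U(1))$}, Arch. Math. (Brno) 45 (2009), 241--254.
\bibitem[Ber]{Ber} M.~Berger: \textit{Les vari\'et\'es riemanniennes homog\`enes normales simplement connexes \`a courbure strictement positive}, Ann. Scuola Norm. Sup. Pisa 15 (1961), 179--246.
\bibitem[BTV]{BTV} J.~Berndt, F.~Tricerri, L.~Vanhecke: \textit{Generalized Heisenberg Groups and Damek--Ricci Harmonic Spaces}, Lecture Notes in Math. 1598, Springer, 1995.
\bibitem[Bes1]{Bes1} A.~L.~Besse: \textit{Manifolds all of whose Geodesics are Closed}, Springer, 1978.
\bibitem[Bes2]{Bes2} A.~L.~Besse: \textit{Einstein Manifolds}, Springer, 1987.
\bibitem[Bl]{Bl} D.~E.~Blair: \textit{Riemannian Geometry of Contact and Symplectic Manifolds}, 2nd ed., Birkh\"auser, 2010.
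\bibitem[But]{But} J.-B.~Butruille: \textit{Homogeneous nearly K\"ahler manifolds}, in: Handbook of Pseudo-Riemannian Geometry and Supersymmetry, EMS, 2010; arXiv:math/0612655.
\bibitem[GKS]{GKS} S.~Goette, N.~Kitchloo, K.~Shankar: \textit{Diffeomorphism type of the Berger space $\SO(5)/\SO(3)$}, Amer. J. Math. 126 (2004); arXiv:math/0204352.
\bibitem[Gon]{Gon} J.~C.~Gonz\'alez-D\'avila: \textit{Jacobi osculating rank and isotropic geodesics on naturally reductive $3$--manifolds}, arXiv:0712.2132.
\bibitem[Gr]{Gr} A.~Gray: \textit{The structure of nearly K\"ahler manifolds}, Math. Ann. 223 (1976), 233--248.
\bibitem[J1]{J1} T.~Jentsch: \textit{The minimal polynomial of a Riemannian $\mathfrak C_0$--space}, arXiv:2601.08827.
\bibitem[J2]{J2} T.~Jentsch: \textit{Minimal polynomials of generalized Heisenberg groups}, arXiv:2601.08826.
\bibitem[J3]{J3} T.~Jentsch: \textit{Minimal polynomials on Tamaru spaces}, arXiv:2612.15980.
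\bibitem[JW]{JW} T.~Jentsch, G.~Weingart: \textit{Jacobi relations on naturally reductive spaces}, Ann. Global Anal. Geom. 59 (2021); arXiv:1909.04764.
\bibitem[KN]{KN} S.~Kobayashi, K.~Nomizu: \textit{Foundations of Differential Geometry}, Vol.~II, Interscience, 1969.
\bibitem[MNT]{MNT} E.~Mac\'ias-Virg\'os, A.~M.~Naveira, A.~Tarr\'io: \textit{The constant osculating rank of the Wilking manifold $V_3$}, C. R. Math. Acad. Sci. Paris 346 (2008), 67--70.
\bibitem[NS]{NS} A.~M.~Naveira, U.~Semmelmann: \textit{Conformal Killing forms on nearly K\"ahler manifolds}, arXiv:1903.06734.
\bibitem[NT]{NT} A.~M.~Naveira, A.~Tarr\'io: \textit{A method for the resolution of the Jacobi equation $Y''+RY=0$ on the manifold $\Sp(2)/\SU(2)$}, arXiv:0706.1585.
\bibitem[Wil]{Wil} B.~Wilking: \textit{The normal homogeneous space $(\SU(3)\times\SO(3))/\U^\bullet(2)$ has positive sectional curvature}, Proc. Amer. Math. Soc. 127 (1999), 1191--1194.
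\bibitem[WZ]{WZ} B.~Wilking, W.~Ziller: \textit{Revisiting homogeneous spaces with positive curvature}, J. Reine Angew. Math. 738 (2018), 313--328.
\end{thebibliography}
\end{document}
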